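# Endotrivial $\mathfrak{gl}(m|n)$-modules by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talian's theorem states that the group of endotrivial $\mathfrak{gl}(m|n)$-modules is $k\times\mathbb Z\times\mathbb Z/2$. We give a short, self-contained proof for $m,n\ge2$ and for $m=n=1$. In the remaining cases, $\mathfrak{gl}(m|1)$ and $\mathfrak{gl}(1|m)$ with $m\ge2$, the statement is false. The same proof shows that the group is then $k\times\mathbb Z^2\times\mathbb Z/2$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $0$, and let $\mathfrak g=\mathfrak{gl}(m|n)$ with $m,n\ge1$. A *$\mathfrak g$-module* means a finite-dimensional supermodule that is semisimple over the even part $\mathfrak g_{\bar0}$. Morphisms are even.

A module $M$ is *endotrivial* if $M\otimes M^*\cong k\oplus P$ with $P$ projective. Endotrivial modules, taken up to projective summands, form an abelian group $T(\mathfrak g)$ under $\otimes$. We use the following modules:

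- $k_c$, for $c\in k$, is the even one-dimensional module on which $X$ acts by $c\operatorname{str}X$;
- $\Pi$ is the odd one-dimensional trivial module;
- $\Omega$ is the kernel of the projective cover of $k$;
- $V=k^{m|n}$ is the natural module.

**Theorem.**

**(a)** *If $m,n\ge2$ or $m=n=1$, the following map is an isomorphism:*
$$k\times\mathbb Z\times\mathbb Z/2\to T(\mathfrak g),\qquad (c,a,e)\mapsto[k_c]+a[\Omega]+e[\Pi].$$

**(b)** *If $m\ge2$ and $n=1$, the super exterior power $W=\bigwedge^{m-1}V$ is endotrivial, and the following map is an isomorphism:*
$$k\times\mathbb Z^2\times\mathbb Z/2\to T(\mathfrak g),\qquad (c,a,b,e)\mapsto[k_c]+a[\Omega]+b[W]+e[\Pi].$$

Since $\mathfrak{gl}(1|m)\cong\mathfrak{gl}(m|1)$, this covers all cases.

### Previous results

Talian [T2, Theorem 5.3] states (a) for all $m,n$. His is the only argument for general $m,n$ that I know. It uses:

- his classification of endotrivial modules for detecting subalgebras [T1];
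- relative homological algebra over a parabolic subalgebra;
- support variety and cohomology detection theorems, adapted from [BKN] and [LNZ];
- the geometric induction functor of [GS], together with an analysis of dominant weights in a symmetric algebra.

In [T3, Theorem 4.1] he also shows that $M$ is endotrivial exactly when every nonzero odd element of square zero has one-dimensional homology on $M$. That result rests on the projectivity criterion of Duflo and Serganova [DS].

For $n=1$ much is known about tensor products. See [GQS] for $\mathfrak{gl}(1|1)$ and $\mathfrak{sl}(2|1)$. Heidersdorf [H] identifies the semisimplification of $\operatorname{Rep}GL(m|1)$ with the super representations of $GL(m-1)\times GL(1)\times GL(1)$. Part (b) is consistent with this, but I have not found it stated.

### What is new

The proof below uses none of the results just listed. It needs only the PBW theorem, Fitting's lemma and linear algebra. We attach to an endotrivial module one weight for each odd root. Section 3 shows that these weights determine its class up to parity, and Section 4 finds the weights that occur.

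Part (b) corrects [T2]. The groups in (a) and (b) are not even abstractly isomorphic, since $T/2T$ has order $4$ in one case and $8$ in the other. Thus (a) proves Talian's statement in every case in which it is true. Section 5 checks the smallest counterexample directly.

The homology functors we use are those of Margolis and of Duflo–Serganova. Recognising an invertible module from the degrees of its homology is an idea of Adams and Priddy [AP], who treated exterior algebras on two generators. Lemma 2 is a variant of their theorem and of the freeness criterion of Adams and Margolis [AM]. Lemma 3 is modelled on the fact that the norm element of a $p$-group detects free summands.

## 2. Notation and standard facts

Let $\mathfrak h$ be the diagonal matrices, with coordinates $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$. The supertrace restricts to $\sigma=\sum\varepsilon_i-\sum\delta_j$ on $\mathfrak h$. Every module is the sum of its weight spaces $M_\lambda$, and $M_0$ always denotes the zero weight space.

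The set of odd roots is $\Delta=\Delta_+\sqcup\Delta_-$, where $\Delta_\pm=\{\pm(\varepsilon_i-\delta_j)\}$. For $\alpha\in\Delta$, let $x_\alpha$ be the matrix unit of weight $\alpha$. Let $\mathfrak g_\pm$ be the span of the $x_\alpha$ with $\alpha\in\Delta_\pm$. Then $\Lambda_\pm=U(\mathfrak g_\pm)$ is the exterior algebra on these $x_\alpha$. Write $\omega_\pm$ for the product of its generators.

**Projectives.** For a finite-dimensional semisimple $\mathfrak g_{\bar0}$-supermodule $L$, the module
$$\operatorname{Ind}L=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}L=\Lambda_-\otimes\Lambda_+\otimes L$$
is projective by Frobenius reciprocity. Every $M$ is a quotient of $\operatorname{Ind}M$, so every projective is a summand of an induced module.

If $P$ is projective, so is $P\otimes M$, by adjunction. So is $P^*$, being a summand of $P^*\otimes P\otimes P^*$. Hence projectives are injective.

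**Homology.** For an operator $x$ on $M$ with $x^2=0$, put $H(M,x)=\ker x/xM$. For a $\mathfrak g$-module put $H_\alpha(M)=H(M,x_\alpha)$. This space is graded by weight and parity and has the same superdimension as $M$.

The functor $H_\alpha$ commutes with direct sums, duals and tensor products (the Künneth formula). It vanishes on projectives, because $\operatorname{Ind}L$ is free over $k[x_\alpha]/(x_\alpha^2)$ by PBW.

## 3. Modules with homology in weight zero

Let $S$ be a nonempty finite set of nonzero weights. Let $\Lambda_S$ be the exterior algebra on generators $x_\alpha$ of weight $\alpha$, for $\alpha\in S$, and let $\omega_S$ be their product. All $\Lambda_S$-modules will be finite-dimensional and $\mathfrak h^*$-graded. In a free module $F$,
$$\bigcap_{\alpha\in S}\ker x_\alpha=\omega_SF,\qquad \ker\omega_S=\sum_{\alpha\in S}x_\alpha F.\tag{1}$$

Call a $\Lambda_S$-module $M$ *almost free* if $M=F\oplus Z$ for graded submodules $F$ and $Z$, with $F$ free and $Z\subseteq M_0$. In that case every $x_\alpha$ kills $Z$, and $M_\lambda\subseteq F$ for all $\lambda\ne0$.

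The following lemma is used twice, first for two generators and then for all of $\mathfrak g$.

**Lemma 1.** *Let $\ell:\mathfrak h^*\to\mathbb Q$ be additive, positive on $S$ and negative on $S'$. Suppose that a graded space $M$ is an almost free module over each of $\Lambda_S$ and $\Lambda_{S'}$, and that $\omega_S\omega_{S'}M=\omega_{S'}\omega_SM=0$. Then $M=M_0$.*

*Proof.* Suppose not. Then, among the weights of $M$, either the maximum or the minimum of $\ell$ is attained at some $\lambda\ne0$. By symmetry we may assume it is the maximum.

Take $0\ne v\in M_\lambda$. By maximality, $x_\alpha v=0$ for all $\alpha\in S$, so $v\in\omega_SM$ by (1). Hence $\omega_{S'}v=0$. By (1) again,
$$v\in\sum_{\beta\in S'}x_\beta M_{\lambda-\beta}.$$
But $\ell(\lambda-\beta)>\ell(\lambda)$, so each $M_{\lambda-\beta}$ is zero. This is a contradiction. ∎

**Lemma 2.** *Suppose the elements of $S$ are pairwise linearly independent. Let $M$ be a $\Lambda_S$-module such that $H(M,x_\alpha)$ lies in weight $0$ for every $\alpha\in S$. Then $M$ is almost free.*

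*Proof.* Suppose $v$ is a weight vector with $\omega_Sv\ne0$. Then $\Lambda_Sv$ is free, since every nonzero left ideal of $\Lambda_S$ contains $\omega_S$. It is also a graded summand. Indeed, choose a linear form $f$ supported on one weight space with $f(\omega_Sv)=1$. Then $\{u:f(\Lambda_Su)=0\}$ is a graded submodule of codimension at most $\dim\Lambda_S$ that meets $\Lambda_Sv$ in zero.

After removing free summands we may therefore assume $\omega_SM=0$, and it suffices to show $M=M_0$. We use induction on $|S|$.

If $S=\{\alpha\}$, then $M=H(M,x_\alpha)$, which lies in weight $0$.

If $S=\{\alpha,\beta\}$, then $M$ is almost free over $\Lambda_{\{\alpha\}}$ and over $\Lambda_{\{\beta\}}$ by the first case. Choose a $\mathbb Q$-linear $\ell$ with $\ell(\alpha)=1$ and $\ell(\beta)=-1$, and apply Lemma 1.

If $|S|\ge3$, fix $\alpha\in S$ and put $S'=S\setminus\{\alpha\}$ and $N=x_\alpha M$. For $\beta\in S'$, the second case shows that $M$ is almost free over $\Lambda_{\{\alpha,\beta\}}$. Hence $N$ is free over $\Lambda_{\{\beta\}}$, and $H(N,x_\beta)=0$. By induction $N$ is almost free over $\Lambda_{S'}$, and since its homology vanishes it is free. But $\omega_{S'}N=\omega_SM=0$, so $N=0$. Thus $M=H(M,x_\alpha)$, which lies in weight $0$. ∎

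**Lemma 3.** *If a $\mathfrak g$-module $M$ has no nonzero projective summand, then $\omega_-\omega_+M=\omega_+\omega_-M=0$.*

*Proof.* By symmetry it suffices to treat $\omega_-\omega_+$. Suppose $\omega_-\omega_+L\ne0$ for some simple $\mathfrak g_{\bar0}$-submodule $L$ of the even or odd part of $M$. Let $P=\operatorname{Ind}L$, and let $\pi:P\to M$ be the action map.

The lines $k\omega_\pm$ are stable under $\operatorname{ad}\mathfrak g_{\bar0}$. So $\omega_+\otimes L$ and $\omega_-\omega_+\otimes L$ are simple $\mathfrak g_{\bar0}$-submodules of $P$. The first is killed by $\mathfrak g_+$. Hence
$$K=\Lambda_-\omega_+\otimes L$$
is a $\mathfrak g$-submodule of $P$, and it is free over $\Lambda_-$.

Every nonzero submodule of $K$ contains a nonzero vector killed by $\mathfrak g_-$. By (1) it therefore meets $\omega_-K=\omega_-\omega_+\otimes L$, and by simplicity it contains this space. Since $\pi$ does not kill this space, $\pi|_K$ is injective.

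As $P$ is an injective module, there is $\rho:M\to P$ such that $\rho\pi$ is the identity on $K$. So $\rho\pi$ is not nilpotent. By Fitting's lemma it restricts to an automorphism of a nonzero summand $P'$ of $P$. Then $\pi$ embeds the projective and injective module $P'$ in $M$, where it splits off. This is a contradiction. ∎

**Proposition 4.** *If $H_\alpha(M)$ lies in weight $0$ for every $\alpha\in\Delta$, then $M=Z\oplus P$, where $\mathfrak g$ acts by zero on $Z$ and $P$ is projective.*

*Proof.* We may assume that $M$ has no nonzero projective summand. By Lemma 2, $M$ is almost free over $\Lambda_+$ and over $\Lambda_-$. By Lemma 3 it is killed by $\omega_+\omega_-$ and $\omega_-\omega_+$.

Choose a $\mathbb Q$-linear $\ell:\mathfrak h^*\to\mathbb Q$ with all $\ell(\varepsilon_i)=1$ and all $\ell(\delta_j)=0$. Then $\ell=\pm1$ on $\Delta_\pm$, and Lemma 1 gives $M=M_0$. So $\mathfrak h$ and all root vectors act by zero. ∎

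**Corollary 5.** *A module $M$ is endotrivial if and only if $\dim H_\alpha(M)=1$ for every $\alpha\in\Delta$. In that case let $\mu_\alpha(M)$ be the weight of $H_\alpha(M)$. Then*
$$\mu=(\mu_\alpha)_{\alpha\in\Delta}:T(\mathfrak g)\to(\mathfrak h^*)^\Delta$$
*is a homomorphism. Its kernel is $\{[k],[\Pi]\}\cong\mathbb Z/2$.*

*Proof.* We have $H_\alpha(M\otimes M^*)=H_\alpha(M)\otimes H_\alpha(M)^*$. If $M$ is endotrivial, this space is one-dimensional, and hence so is $H_\alpha(M)$. Conversely, if every $H_\alpha(M)$ is one-dimensional, this space is an even line of weight $0$. Proposition 4 then gives $M\otimes M^*\cong k\oplus P$.

The Künneth formula shows that $\mu$ is a homomorphism, and Proposition 4 gives its kernel. Superdimension distinguishes $[k]$ from $[\Pi]$. ∎

## 4. The weights that occur

**Lemma 6.** *Let $M$ be endotrivial, and write $\mu_\alpha=\mu_\alpha(M)$.*

*(i) There are scalars $c$ and $a_\alpha$ in $k$ such that $\mu_\alpha=c\sigma+a_\alpha\alpha$ for all $\alpha\in\Delta$.*

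*(ii) If $[x_\alpha,x_\beta]=0$ or $\beta=-\alpha$, then $\mu_\alpha-\mu_\beta\in\mathbb Z(\alpha-\beta)$.*

*Proof.* (i) Let $s=\operatorname{sdim}M=\pm1$. The form $X\mapsto\operatorname{str}(X|M)$ vanishes on $[\mathfrak g,\mathfrak g]=\mathfrak{sl}(m|n)$. So it equals $sc\sigma$ on $\mathfrak h$, for some $c\in k$.

If $h\in\mathfrak h$ and $\alpha(h)=0$, then $h$ commutes with the odd isomorphism $x_\alpha:M/\ker x_\alpha\to x_\alpha M$. The supertraces of $h$ on these two spaces cancel, so
$$sc\,\sigma(h)=\operatorname{str}(h|M)=\operatorname{str}(h|H_\alpha(M))=s\,\mu_\alpha(h).$$
Thus $\mu_\alpha-c\sigma$ vanishes on $\ker\alpha$, and so it is a multiple of $\alpha$.

(ii) In both cases $z=[x_\alpha,x_\beta]=x_\alpha x_\beta+x_\beta x_\alpha$ lies in $\mathfrak h$ and commutes with $x_\alpha$ and $x_\beta$. Write $M=N\oplus zM$, where $N=\ker z$. Since $z$ is invertible on $zM$, both $x_\alpha$ and $x_\beta$ are exact there. So $N$ carries both homologies. In particular, $\dim N$ is odd.

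Grade $N$ by the group $\mathfrak h^*/\mathbb Z(\alpha-\beta)$. For $t,u\in k$, the operator $d=tx_\alpha+ux_\beta$ on $N$ is homogeneous and has square zero. For each degree $\gamma$,
$$\dim H(N,d)_\gamma=\dim N_\gamma-\operatorname{rank}(d|N_\gamma)-\operatorname{rank}(d|N_{\gamma-\alpha}).$$
Choose $(t,u)$ generic, so that all these finitely many ranks are maximal. Since $\dim N$ is odd, $H(N,d)_\gamma\ne0$ for some $\gamma$. By maximality of the ranks, $H(N,x_\alpha)_\gamma$ and $H(N,x_\beta)_\gamma$ are also nonzero. So $\mu_\alpha$ and $\mu_\beta$ both lie in the class $\gamma$. ∎

### Proof of the Theorem

**The generators.** Clearly $\mu_\alpha(k_c)=c\sigma$ and $\mu_\alpha(\Pi)=0$. For the sequence $0\to\Omega\to P\to k\to0$, the connecting map $H_\alpha(k)\to H_\alpha(\Omega)$ is bijective and raises weights by $\alpha$. So $\Omega$ is endotrivial by Corollary 5, and $\mu_\alpha(\Omega)=\alpha$.

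In case (b), let $\alpha=\pm(\varepsilon_i-\delta_1)$. Then $H_\alpha(V)$ is purely even of dimension $m-1$, with weights $\varepsilon_j$ for $j\ne i$. The module $W$ is the image of the antisymmetrising idempotent on $V^{\otimes(m-1)}$, and the Künneth isomorphism respects permutations of the factors. Therefore $H_\alpha(W)=\bigwedge^{m-1}H_\alpha(V)$. This is a line of weight
$$\sum_{j\ne i}\varepsilon_j=\sigma-(\varepsilon_i-\delta_1).$$
So $W$ is endotrivial. With the convention that $b=0$ in case (a), we obtain
$$\mu_\alpha\big([k_c]+a[\Omega]+b[W]+e[\Pi]\big)=(c+b)\sigma+(a\mp b)\alpha\qquad(\alpha\in\Delta_\pm).\tag{2}$$

**Injectivity.** Suppose the class on the left of (2) is zero. In case (a), comparing two different roots gives $a=0$. In case (b), comparing two roots in $\Delta_+$ and two in $\Delta_-$ gives $a-b=a+b=0$. In both cases $c=0$ follows, and then $e=0$ by Corollary 5.

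**Surjectivity.** Let $M$ be endotrivial, with $c$ and $a_\alpha$ as in Lemma 6. By Corollary 5 it suffices to show that $\mu(M)$ has the form (2).

If $m=n=1$, then $\Delta=\{\pm\sigma\}$. Lemma 6 gives $\mu_\sigma\in k\sigma$ and $\mu_\sigma-\mu_{-\sigma}=2a\sigma$ with $a\in\mathbb Z$. So $\mu_{\pm\sigma}=c'\sigma\pm a\sigma$ for some $c'\in k$, as required.

Now let $mn\ge2$. If $\alpha\ne\beta$ and $[x_\alpha,x_\beta]=0$, then $\alpha$ and $\beta$ are linearly independent. Lemma 6 gives $a_\alpha\alpha-a_\beta\beta\in\mathbb Z(\alpha-\beta)$, and therefore
$$a_\alpha=a_\beta\in\mathbb Z.\tag{3}$$
Hence $a_\alpha$ takes a single integer value $a_+$ on $\Delta_+$ and a single integer value $a_-$ on $\Delta_-$.

If $m,n\ge2$, then (3) also applies to $\alpha=\varepsilon_1-\delta_1$ and $\beta=\delta_2-\varepsilon_2$. So $a_+=a_-$, and $\mu(M)=\mu([k_c]+a_+[\Omega])$. This completes (a).

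If $m\ge2$ and $n=1$, Lemma 6(ii) with $\beta=-\alpha$ shows that $a_++a_-$ is even. So $a_\pm=a\mp b$ for some integers $a$ and $b$. Then $\mu(M)=\mu([k_{c-b}]+a[\Omega]+b[W])$. This completes (b). ∎

## 5. The smallest counterexample

The need for (b) can be checked without Lemmas 1–3 or Lemma 6. Let $\mathfrak g=\mathfrak{gl}(2|1)$, and let $v_1,v_2,v_3$ be the standard basis of $V$. Then
$$V\otimes V^*=\mathfrak{gl}(2|1)=k\oplus\mathfrak{sl}(2|1).$$
The second summand is simple with highest weight $\lambda=\varepsilon_1-\delta_1$. It is typical, because $\lambda+\rho=\varepsilon_1-\varepsilon_2$ is orthogonal to no odd root, where $\rho$ is the Weyl vector. Typical simple modules are projective [K], so $V$ is endotrivial.

For $\alpha=\varepsilon_1-\delta_1$, both $H_\alpha(V)$ and $H_{-\alpha}(V)$ are spanned by $v_2$. An equation $[V]=[k_c]+a[\Omega]+e[\Pi]$ would give
$$\varepsilon_2=c\sigma+a\alpha=c\sigma-a\alpha.$$
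This forces $\varepsilon_2\in k\sigma$, which is false.

The example also exposes a faulty step in [T2]. The proof of Theorem 5.1 there splits off a submodule over the parabolic $\mathfrak p$ on the grounds that it is projective over the detecting subalgebra. The $\mathfrak p$-submodule $\langle v_1,v_3\rangle\subset V$ has this property. It is not a summand, because its only $\mathfrak h$-stable complement is $kv_2$, and $E_{12}\in\mathfrak p$ sends $v_2$ to $v_1$.
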